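\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Isotopies and homogeneous ANR's]{Isotopies and the local cohomology of homogeneous ANR's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Bing--Borsuk conjecture predicts that finite-dimensional homogeneous $ANR$'s are homology manifolds. We prove it for spaces in which every two points are joined by at least one local isotopy. Neither isotopies along prescribed paths nor finite generation of local homology is assumed. If such a space has dimension $n\geq2$, then every point has a base of neighborhoods $U$ with $H^{n-1}(\bd U;G)\cong G$ for all abelian groups $G$. This is the optimal form of a theorem of Valov. With no hypothesis on isotopies, we extend Valov's theorem to arbitrary coefficients and to locally homogeneous spaces.
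\end{abstract}
\maketitle

\section{Introduction}

Bing and Borsuk \cite{bb} asked whether finite-dimensional homogeneous $ANR$'s are manifolds. Bryant and Ferry have announced counterexamples, but these are homology manifolds. The \emph{modified Bing--Borsuk conjecture}, that every finite-dimensional homogeneous $ANR$ is a homology manifold, remains open; see \cite{hr}, \cite{v3}. Valov \cite[Theorem 1.1]{v1} showed that an $n$-dimensional homogeneous $ANR$ continuum has small neighborhoods $U$ which behave like balls in cohomological degree $n-1$. In his theorem $H^{n-1}(\bd U;G)$ is non-trivial and finitely generated, whereas the conjecture predicts that it is $G$. We prove the conjecture, and with it this prediction, when the homogeneity is realized by isotopies.

All spaces are locally compact, separable and metric, except for the auxiliary spaces $\cH$ and $\cE$ of Section 2. We write $H^*$ for unreduced \v Cech cohomology, $H^*_c$ for cohomology with compact supports, and $H_*$ for singular homology. The cohomological dimension $\dim_GX$ is the supremum of the integers $m$ such that $H_c^m(O;G)\neq0$ for some open $O\subset X$. A \emph{homology $n$-manifold} is a space $X$ in which $H_i(X,X\setminus x;\mathbb Z)$ is $\mathbb Z$ for $i=n$ and zero for $i\neq n$, for all $x\in X$. A space is \emph{locally homogeneous} if any point can be carried to any other by a homeomorphism between open neighborhoods of the two points.

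A \emph{local isotopy at $x\in X$} is a homotopy $h_t\colon N\to X$, $t\in I=[0,1]$, where $N$ is an open neighborhood of $x$, $h_0$ is the inclusion, and every $h_t$ is an open embedding. It \emph{joins} $x$ to $h_1(x)$, and the path $t\mapsto h_t(x)$ is its \emph{track}. In an $ANR$, being joined by a local isotopy is an equivalence relation. Its classes will be called \emph{isotopy classes}. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be an $ANR$ of finite dimension $n$ in which every two points are joined by a local isotopy. Then $X$ is a homology $n$-manifold.
\end{thm}

The modified conjecture was previously known under two kinds of assumptions. Bredon \cite{bre} and Bryant \cite{br1} proved it when the local homology groups are finitely generated. The second kind goes back to Montgomery \cite{mo} and Bredon \cite{bre0}, who required a local isotopy along \emph{every} path. Answering a question of Quinn, Bryant \cite{br2} replaced this by a homological condition, again imposed on every path. A criterion for a weaker conclusion is given in \cite{v4}.

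In Theorem \ref{main} one isotopy is required for each pair of points, and nothing is assumed about its track. So local homology cannot be transported along the paths in a contracting disk, as is done in \cite{br2}. We show instead that the local homology sheaves are locally constant by a dimension argument in a space of frames. This argument is modelled on the theorem of Gleason and Palais \cite{gp} about locally arcwise connected groups of finite dimension. We then apply the following result.

\medskip
\noindent\textbf{Bryant's theorem} \cite[Theorem 2.8]{br2}. \emph{A connected $n$-dimensional $ANR$ all of whose integral local homology sheaves are locally constant is a homology $n$-manifold.}
\medskip

To describe the local structure we need three terms. Let $(K,A)$ be a compact pair and $\gamma\in H^m(A;G)$. Then $K$ is an \emph{$m$-cohomology membrane for $\gamma$} if $\gamma$ extends over every closed set $K'$ with $A\subset K'\subsetneq K$, but not over $K$. A compactum is an \emph{$(m,G)$-bubble} if its $m$-th cohomology group with coefficients in $G$ is non-zero, while that of each proper closed subset is zero. We call an open set $U\subset X$ a \emph{two-sided domain} if $\overline U$ is compact, $U=\Int\overline U$, and both $U$ and $X\setminus\overline U$ are non-empty and connected.

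\begin{thm}\label{local}
Let $X$ be a connected locally homogeneous $ANR$, and let $G$ be any abelian group with $\dim_GX=n$, where $2\leq n<\infty$. Then the two-sided domains form a base of $X$. Every point has a neighborhood $W$ such that all two-sided domains $V\subset U\subset W$ have the following properties:
\begin{itemize}
\item[(1)] $H^{n-1}(\overline U;G)=0$, and $\overline U$ is an $(n-1)$-cohomology membrane for every non-zero $\gamma\in H^{n-1}(\bd U;G)$;
\item[(2)] $\bd U$ is an $(n-1,G)$-bubble, and $H^{n-1}(\bd U;G)$ is finitely generated whenever $G$ is a finitely generated module over a Noetherian ring;
\item[(3)] $H^{n-1}(\bd U;G)\cong H^n_c(U;G)$, and $H^n_c(V;G)\to H^n_c(U;G)$ is onto.
\end{itemize}
If, in addition, $X$ satisfies the hypotheses of Theorem $\ref{main}$, then $n=\dim X$, the set $W$ can be chosen independently of $G$, and
\begin{itemize}
\item[(4)] $H^{n-1}(\bd U;G)\cong G$;
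\item[(5)] $H^n_c(V;G)\to H^n_c(U;G)$ is an isomorphism, and for $i\neq n$ the map $H^i_c(V;G)\to H^i_c(U;G)$ is zero provided $V$ is contractible in $U$.
\end{itemize}
\end{thm}

Items (1) and (2) were obtained in \cite{v1} for homogeneous continua and countable principal ideal domains. The membrane and bubble properties were extended in \cite{v2} to locally compact homogeneous spaces and countable groups, together with a form of (3). In both papers the neighborhoods are constructed for a given $G$. Here $G$ is arbitrary, local homogeneity suffices, and every small two-sided domain works. The substantial gain is in (4) and (5), which are exactly what holds in $\mathbb R^n$.

Theorem \ref{main} can be applied to a single isotopy class, with no homogeneity assumption on the ambient space.

\begin{thm}\label{classes}
Every isotopy class of a finite-dimensional $ANR$ is $\sigma$-compact. It is either a set of the first category or an open set which is a homology manifold.
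\end{thm}

Recall that $X$ is \emph{$2$-homogeneous} if its homeomorphisms act transitively on two-point subsets. It is \emph{strongly locally homogeneous} if it has a base of open sets $O$ such that the homeomorphisms supported in $O$ act transitively on $O$.

\begin{cor}\label{criteria}
A connected locally homogeneous $ANR$ $X$ of finite dimension $n$ is a homology $n$-manifold in each of the following cases:
\begin{itemize}
\item[(1)] some isotopy class has dimension $n$, or there are only countably many isotopy classes;
\item[(2)] a path-connected topological group acts transitively on $X$;
\item[(3)] $X$ is compact and homogeneous, and its homeomorphism group is locally connected;
\item[(4)] $X$ is $2$-homogeneous or strongly locally homogeneous, and some local isotopy has a non-constant track.
\end{itemize}
If $X$ is also compact and $n\geq1$, then $H^n(X;\mathbb Z/2)\neq0$. In particular, $X$ is not an absolute retract.
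\end{cor}

The last assertion settles, for these spaces, the questions of Bing and Borsuk on cyclicity and on homogeneous absolute retracts \cite[Questions 3.4(1) and 3.7]{v3}. For field coefficients no assumption on the dimension is needed at all.

\begin{thm}\label{infinite}
Let $X$ be an $ANR$, possibly infinite-dimensional, in which every two points are joined by a local isotopy, and let $k$ be a field. Then one of the following holds:
\begin{itemize}
\item[(1)] $H_i(X,X\setminus x;k)=0$ for all $i$ and all $x\in X$;
\item[(2)] $n=\dim_kX$ is finite, and for all $x\in X$ the group $H_i(X,X\setminus x;k)$ is $k$ for $i=n$ and zero for $i\neq n$.
\end{itemize}
\end{thm}

The Hilbert cube satisfies (1).

\begin{rem}
We do not prove the modified Bing--Borsuk conjecture in full. A homeomorphism close to the identity is homotopic to the identity, but we cannot lift such a homotopy to the space of frames. By Corollary $\ref{criteria}$, a connected $n$-dimensional counterexample must have uncountably many isotopy classes, all of dimension less than $n$.
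\end{rem}

\section{Preliminary results}

We start with supports in the top dimension. Let $T$ be a space with $\dim_GT\leq m$, and omit $G$ from the notation. For every closed set $F\subset T$ we have $\dim_GF\leq m$ and an exact sequence
\begin{equation}\label{exact}
H^m_c(T\setminus F)\longrightarrow H^m_c(T)\longrightarrow H^m_c(F)\longrightarrow0.
\end{equation}
By the Mayer--Vietoris sequence and continuity, $H^m_c(T)$ is generated by the images of the groups $H^m_c(O)$, where $O$ runs through any open cover of $T$.

A \emph{character} of $H^m_c(T)$ is a homomorphism $\chi\colon H^m_c(T)\to\mathbb Q/\mathbb Z$. Its restriction to an open set $O$ is its composition with $H^m_c(O)\to H^m_c(T)$. The \emph{support} $\supp\chi$ consists of the points such that $\chi$ restricts non-trivially to each of their open neighborhoods. It is a closed set. The generation property gives
\begin{equation}\label{meets}
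\chi\text{ restricts non-trivially to }O\iff O\cap\supp\chi\neq\varnothing.
\end{equation}
In particular, a non-zero character has non-empty support $S$. By \eqref{exact} and \eqref{meets}, it is induced by a character of $H^m_c(S)$ whose support is all of $S$.

\begin{lem}\label{support}
Let $(K,B)$ be a compact pair, $\chi$ a character of $H^m_c(K\setminus B)$, and $\Omega$ an open subset of a space $T$ with $\dim_GT\leq m$. If two embeddings $f,g\colon K\to T$ are homotopic as maps $(K,B)\to(T,T\setminus\Omega)$, then
$$f(\supp\chi)\cap\Omega=g(\supp\chi)\cap\Omega.$$
\end{lem}

\begin{proof}
The two maps induce the same homomorphism $f^*\colon H^m_c(\Omega)\to H^m_c(K\setminus B)$. So it is enough to show that the character $\chi f^*$ has support $f(\supp\chi)\cap\Omega$. This set is closed in $\Omega$, because $B\cup\supp\chi$ is compact. If $O\subset\Omega$ is open, then $f$ embeds $f^{-1}(O)$ as a closed subset of $O$, and $H^m_c(O)\to H^m_c(f^{-1}(O))$ is onto by \eqref{exact}. Hence $\chi f^*$ restricts non-trivially to $O$ if and only if $\chi$ restricts non-trivially to $f^{-1}(O)$. Now apply \eqref{meets}.
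\end{proof}

The next proposition is a form of the membrane theorem of Bing and Borsuk \cite[Theorem 8.1]{bb}. For countable $G$, compare \cite[Theorem 1.2]{v2}.

\begin{pro}\label{onto}
Let $X$ be a locally homogeneous $ANR$ with $\dim_GX=n<\infty$. If $U\subset X$ is open and connected and $V\subset U$ is open and non-empty, then $H^n_c(V)\to H^n_c(U)$ is onto.
\end{pro}

\begin{proof}
Otherwise some non-zero character $\chi$ of $H^n_c(U)$ restricts trivially to $V$. Its support $S$ is a non-empty proper closed subset of $U$. So the boundary $\Sigma$ of $S$ in $U$ is non-empty and nowhere dense. Fix $x\in\Sigma$ and compact neighborhoods $K_i\subset U$, $i\geq1$, forming a base at $x$. Let $\mathcal G_i$ be the set of embeddings $K_i\to X$ that are open on $\Int K_i$. With the uniform metric it is separable.

Given $f\in\mathcal G_i$, take an open set $\Omega\ni f(x)$ whose closure misses $f(\bd K_i)$. Since $X$ is an $ANR$, every $g\in\mathcal G_i$ sufficiently close to $f$ is homotopic to $f$ as a map $(K_i,\bd K_i)\to(X,X\setminus\Omega)$, and satisfies $g(x)\in\Omega$. By Lemma \ref{support}, the sets $f(S\cap\Int K_i)$ and $g(S\cap\Int K_i)$ agree inside $\Omega$. The point $g(x)$ belongs to the second set but not to its interior. Therefore $g(x)$ lies in the nowhere dense set $f(\Sigma\cap\Int K_i)$.

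By the Lindel\"of property, the set $\{g(x):g\in\bigcup_i\mathcal G_i\}$ is of the first category. By local homogeneity it is all of $X$. This contradicts Baire's theorem.
\end{proof}

\begin{cor}\label{vanish}
For $X$ as in Proposition $\ref{onto}$ the following hold:
\begin{itemize}
\item[(i)] $H^n_c(F)=0$ for every proper closed subset $F$ of a connected open set $U\subset X$;
\item[(ii)] every point has a neighborhood all of whose non-empty open subsets $U$ satisfy $H^n_c(U)\neq0$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Proposition \ref{onto} to $V=U\setminus F$ and use \eqref{exact}. For (ii), some open set, and hence one of its components $O$, has $H^n_c(O)\neq0$. By Proposition \ref{onto}, the same is true for every non-empty open subset of $O$. Local homogeneity transfers this to any point.
\end{proof}

In the rest of this section $X$ is an arbitrary $ANR$.

\begin{lem}\label{open}
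If $h_t\colon N\to X$ is a local isotopy, then $(u,t)\mapsto(h_t(u),t)$ is an open embedding of $N\times I$ into $X\times I$.
\end{lem}

\begin{proof}
The map is continuous and injective. Let $s\in I$ and let $K\subset N$ be a compact neighborhood of $u$. Choose a connected open set $O\ni h_s(u)$ whose closure misses $h_s(\bd K)$. For $t$ near $s$, the set $O$ contains $h_t(u)$ and misses $h_t(\bd K)$. Then $O\cap h_t(K)$ is non-empty, open and closed in $O$, so $O\subset h_t(K)$. This shows that the map is open.
\end{proof}

Local isotopies can be reversed, restricted to subintervals and, after shrinking their domains, concatenated. Lemma \ref{open} gives one more operation. If $h_t\colon N\to X$ and $g_t$ are local isotopies at $x$ with $g_t(x)\in h_t(N)$ for all $t$, then $h_t^{-1}g_t$ is a local isotopy at $x$ on a sufficiently small neighborhood.

Call a set $C\subset X$ \emph{stable} if, for each $x\in C$ and each local isotopy $h$ at $x$, we have $h_t(x)\in C$ for all sufficiently small $t$. This is a local property, preserved by open embeddings. Suppose that $C$ is stable, $\Omega$ is open, and $C\cap\Omega$ is closed in $\Omega$. Then
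\begin{equation}\label{track}
\text{a track lying in $\Omega$ and starting in $C$ lies in $C$.}
\end{equation}
Indeed, the set of times at which the track is in $C$ is closed. By stability it contains, with each $t<1$, all slightly larger times.

\begin{lem}\label{baire}
Let $C\subset X$ be locally closed and stable, let $x\in C$, and let $L$ be the isotopy class of $x$. Then $L$ is covered by countably many sets $h_1(C\cap N)$, where $h_t\colon N\to X$ is a local isotopy at $x$. Consequently, $C$ has an interior point if $L$ is not of the first category.
\end{lem}

\begin{proof}
Choose an open set $\Omega\ni x$ in which $C\cap\Omega$ is closed. For a local isotopy $h_t\colon N\to X$ at $x$ with $N\subset\Omega$, let $\mathcal N_h$ be the set of paths $\gamma$ with $\gamma(t)\in h_t(N)$ for all $t$. By Lemma \ref{open}, it is open in the separable metric space of paths in $X$. The sets $\mathcal N_h$ cover the tracks of all local isotopies at $x$, so countably many of them do.

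If the track of $g$ belongs to $\mathcal N_h$, then $h_t^{-1}g_t$ is a local isotopy at $x$ whose track lies in $N\subset\Omega$. By \eqref{track}, $h_1^{-1}g_1(x)\in C$, that is, $g_1(x)\in h_1(C\cap N)$. The last assertion follows because a locally closed set with empty interior is nowhere dense.
\end{proof}

\begin{cor}\label{stableopen}
If $X$ is a single isotopy class, then every locally closed stable set $C\subset X$ is open.
\end{cor}

\begin{proof}
The set $C'=C\setminus\Int C$ is locally closed and has empty interior. By Lemma \ref{baire}, it is empty as soon as it is stable. Let $x\in C'$, let $h$ be a local isotopy at $x$, and let $\Omega$ be as in the last proof. For small $t$ and all $u$ near $x$, the path $h_\tau(u)$, $0\leq\tau\leq t$, lies in $\Omega$. Applying \eqref{track} to this track and to its reverse, we see that $u\in C$ if and only if $h_t(u)\in C$. Since $h_t$ is an open embedding, $h_t(x)\in C'$.
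\end{proof}

We now turn to local homology. Let $R$ be $\mathbb Z$ or a prime field. Denote by $p\colon\cH\to X$ the \'etale space of the sheaf with stalks
$$\cH_x=\bigoplus_iH_i(X,X\setminus x;R).$$
A singular chain $c$ determines a section $u\mapsto[c]_u$ over the complement of the carrier $|\partial c|$. The restrictions of these sections to open sets form a base of $\cH$. The stalks are countable, since open subsets of $X$ have the homotopy type of countable complexes.

By excision, an open embedding $g\colon N\to X$ lifts to an open embedding $g_*\colon p^{-1}(N)\to\cH$, which is an isomorphism on stalks. For a local isotopy $h$, the point $h_{t*}\alpha$ depends continuously on $(\alpha,t)$. To see this, let $c$ be a chain in the domain of $h$, let $x\notin|\partial c|$, and let $s\in I$. For $t$ near $s$, the set swept out by $|\partial c|$ between the times $s$ and $t$ misses a fixed neighborhood of $h_s(x)$. So the prism operator gives
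$$h_{t*}[c]_u=[h_{t\#}c]_{h_t(u)}=[h_{s\#}c]_{h_t(u)}$$
for all $(u,t)$ near $(x,s)$, which proves continuity. The image of a section is open. Hence, for any section $a$ defined near $x$ and any local isotopy $h$ at $x$,
\begin{equation}\label{section}
h_{t*}a(x)=a(h_t(x))\quad\text{for all small }t.
\end{equation}

\begin{lem}\label{hausdorff}
If $X$ is a single isotopy class, then $\cH$ is Hausdorff. Two sections over a connected open set that agree at one point are equal.
\end{lem}

\begin{proof}
Let $a,b$ be sections over an open set $W$. The set where they differ is closed in $W$, and it is stable by \eqref{section}. By Corollary \ref{stableopen} it is also open. Both assertions follow.
\end{proof}

Suppose that $X$ is a single isotopy class. Then all stalks are isomorphic to one countable graded $R$-module $M=\{v_1,v_2,\dots\}$. A \emph{frame} at $x$ is an isomorphism $\xi\colon M\to\cH_x$ of graded modules. Let $\cE$ be the set of all frames, topologized as a subspace of the product $\cH^M$, and let $\pi\colon\cE\to X$ be the projection. Local isotopies act continuously on $\cE$ by the injective maps $\xi\mapsto h_{t*}\xi$. We define stable subsets of $\cE$ and of $\cH$ as before, using these lifts of local isotopies of $X$.

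Let $A\subset\cE$ be compact, and let $A_r$ be its image under the map $\xi\mapsto(\xi(v_1),\dots,\xi(v_r))$. Then
\begin{equation}\label{limit}
A=\varprojlim A_r.
\end{equation}
The compact set $A_r$ lies in the $r$-fold fiber product of $\cH$ over $X$. This fiber product is Hausdorff and projects to $X$ by a local homeomorphism. So $A_r$ is a finite union of compacta homeomorphic to subsets of $X$. It follows that $A_r$ and $A$ are metrizable, and that
\begin{equation}\label{dimension}
\dim A\leq\dim X.
\end{equation}

The next lemma is where the dimension enters. It says that a compactum of maximal dimension has a part which no isotopy can move off itself.

\begin{lem}\label{sweep}
Let $T$ be either an isotopy class of $X$ or, if $X$ is a single class, the space $\cE$. Suppose that for some field $k$ the numbers $\dim_kA$, where $A\subset T$ is compact, are bounded. Then $T$ contains a non-empty locally compact stable set.
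\end{lem}

\begin{proof}
In both cases write $h_{t*}$ for the action of a local isotopy on $T$. Let $m$ be the largest of the numbers $\dim_kA$. Choose a compact set $A\subset T$, a relatively open set $O\subset A$, and a non-zero character of $H^m_c(O;k)$. Its support $S$ is non-empty and locally compact, and $H^m_c(S;k)$ has a character $\chi$ with $\supp\chi=S$. We show that $S$ is stable.

Let $\xi\in S$, and let $h$ be a local isotopy at the point of $X$ underlying $\xi$. Take a compact neighborhood $K$ of $\xi$ in $S$ on which $h_{t*}$ is defined, and let $B$ be its boundary in $S$. The set
$$C=\bigcup_{t\in I}h_{t*}(K)$$
is a compact subset of $T$, so $\dim_kC\leq m$. Choose a neighborhood $\Omega$ of $\xi$, open in $C$, whose closure misses $B$. There is $\varepsilon>0$ such that $h_{t*}\xi\in\Omega$ and $h_{t*}(B)\cap\Omega=\varnothing$ for $t\leq\varepsilon$.

For such $t$, apply Lemma \ref{support} to the embeddings $h_{0*},h_{t*}\colon K\to C$ and to the restriction of $\chi$ to $K\setminus B$. We get
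$$(K\setminus B)\cap\Omega=h_{t*}(K\setminus B)\cap\Omega.$$
The right side contains $h_{t*}\xi$. Hence $h_{t*}\xi\in S$ for all $t\leq\varepsilon$.
\end{proof}

\begin{pro}\label{constant}
Let the $ANR$ $X$ be a single isotopy class. If for some field $k$ the numbers $\dim_kA$, where $A\subset\cE$ is compact, are bounded, then the sheaf $\cH$ is locally constant.
\end{pro}

\begin{proof}
Let $S\subset\cE$ be given by Lemma \ref{sweep}. Fix $\xi\in S$ and a compact neighborhood $K$ of $\xi$ in $S$. By the definition of the topology of $\cE$, there are a connected open set $W\ni\pi(\xi)$ and sections $a_1,\dots,a_r$ over $W$ such that the open set
$$O=\{\eta\in\pi^{-1}(W):\eta(v_i)=a_i(\pi(\eta)),\ i=1,\dots,r\}$$
contains $\xi$ and satisfies $S\cap O\subset K$. By Lemma \ref{hausdorff}, $O$ is closed in $\pi^{-1}(W)$. So the set $S'=S\cap O=K\cap O$ is stable, and $\pi\colon S'\to W$ is proper. For $v\in M$ put
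$$S_v=\{\eta(v):\eta\in S'\}\subset\cH.$$

\smallskip
\textit{Claim. For every $v\in M$ the map $p\colon S_v\to W$ is a finite covering.}
\smallskip

The preimage in $S_v$ of a compact subset of $W$ is the image of a compact subset of $S'$. So this map is proper. Since $\cH$ is Hausdorff, $S_v$ is closed in $p^{-1}(W)$. It is also stable, because $S'$ is.

Let $a$ be a section over an open set $W_1\subset W$. The set $\{u\in W_1:a(u)\in S_v\}$ is closed in $W_1$, and it is stable by \eqref{section}. By Corollary \ref{stableopen} it is open. Thus $S_v$ is open in $\cH$. So $S_v\to W$ is a proper local homeomorphism from a non-empty Hausdorff space to a connected one. This proves the claim. It also shows that $\pi(S')=W$.

\smallskip
Choose a non-empty connected open set $W_0$ which is contractible in $W$. All the coverings $S_v\to W$ are trivial over $W_0$. Given $y\in W_0$, take a frame $\eta\in S'$ at $y$. Every element of $\cH_y$ has the form $\eta(v)$, so it lies in some $S_v$ and therefore extends to a section over $W_0$. The extension is unique by Lemma \ref{hausdorff}. Hence $\cH$ is constant over $W_0$. As $X$ is locally homogeneous, $\cH$ is locally constant.
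\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}

\textit{Proof of Theorem $\ref{main}$.}
The space $X$ is path-connected. Take $R=\mathbb Z$. By \eqref{dimension}, every compact set $A\subset\cE$ satisfies $\dim_{\mathbb Q}A\leq\dim A\leq n$. By Proposition \ref{constant}, the integral local homology sheaves of $X$ are locally constant. Bryant's theorem now shows that $X$ is a homology $n$-manifold. $\Box$

\medskip
\textit{Proof of Theorem $\ref{local}$.}
The coefficient group is $G$ throughout. Fix $x\in X$ and a compact neighborhood $F\neq X$ of $x$. By local contractibility and Corollary \ref{vanish}(ii), there is a connected open neighborhood $W$ of $x$ such that $\overline W$ is contractible in $F$ and $H^n_c(U)\neq0$ for all non-empty open $U\subset W$.

\smallskip
\textit{Claim $1$. The two-sided domains containing $x$ form a base at $x$.}
\smallskip

Since $n\geq2$, we have $H^{n-1}(\{x\})=0$, so $H^n_c(W\setminus x)\to H^n_c(W)$ is injective. The first group is the direct sum of the groups of the components of $W\setminus x$. By Proposition \ref{onto}, each summand maps onto $H^n_c(W)\neq0$. Hence $W\setminus x$ is connected.

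Let $O$ be an open neighborhood of $x$ with $\overline O\subset W$. The compact set $\bd O$ lies in a continuum $C\subset W\setminus x$. Since $X$ is connected, the closed set $Z=(X\setminus O)\cup C$ is connected. For $0<t<d(x,Z)$, let $D_t$ be the component of $\{y:d(y,Z)<t\}$ containing $Z$, and let $U_t$ be the component of $X\setminus\overline D_t$ containing $x$. Then $U_t\subset O$, and $\overline D_t\subset D_s$ for $t<s$. The set $\Int\overline U_t$ is connected and misses $\overline D_t$, so it equals $U_t$.

Suppose that $X\setminus\overline U_s$ has a component $E_s$ other than the one containing $D_s$. The set $E_s\cup\overline U_s$ is connected, contains $x$ and misses $D_s$. So it lies in $U_t$ for every $t<s$. On the other hand, $E_t\cap U_t=\varnothing$ whenever $E_t$ exists. Thus the non-empty open sets $E_s$ are pairwise disjoint, and they exist for only countably many $s$. For any other $s$, the set $U_s$ is a two-sided domain.

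\smallskip
\textit{Claim $2$. If $B\subset\overline W$ is closed and $X\setminus B$ is connected, then $H^{n-1}(B)=0$.}
\smallskip

Consider the exact sequence
$$H^{n-1}(F)\longrightarrow H^{n-1}(B)\longrightarrow H^n_c(F\setminus B).$$
The first map is zero, because $B$ is contractible in $F$ and $n\geq2$. The last group is zero by Corollary \ref{vanish}(i), since $F\setminus B$ is a proper closed subset of $X\setminus B$. This proves the claim.

\smallskip
Now let $U\subset W$ be a two-sided domain. Claim 2 gives $H^{n-1}(\overline U)=0$, and Corollary \ref{vanish}(i) gives $H^n(\overline U)=0$. So the coboundary $H^{n-1}(\bd U)\to H^n_c(U)$ is an isomorphism. Together with Proposition \ref{onto}, this proves (3).

No non-zero $\gamma\in H^{n-1}(\bd U)$ extends over $\overline U$. If $K$ is closed and $\bd U\subset K\subsetneq\overline U$, then $K\setminus\bd U$ is a proper closed subset of $U$. Hence $H^n_c(K\setminus\bd U)=0$, and $\gamma$ extends over $K$. This proves (1).

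We have $H^{n-1}(\bd U)\cong H^n_c(U)\neq0$. Let $B$ be a proper closed subset of $\bd U$. The sets $U$ and $X\setminus\overline U$ are connected, and each point of $\bd U\setminus B$ lies in the closure of both. So $X\setminus B$ is connected, and $H^{n-1}(B)=0$ by Claim 2. Thus $\bd U$ is a bubble.

To finish the proof of (2), take a non-empty open set $V$ with $\overline V\subset U$. Since $X$ is an $ANR$, the inclusion $(\overline U,\bd U)\to(X,X\setminus V)$ factors, up to a homotopy of pairs, through a finite polyhedral pair, namely the nerve of a fine cover. The induced map $H^n_c(V)\to H^n_c(U)$ is onto. So $H^n_c(U)$ is a quotient of a submodule of the cohomology of that polyhedral pair, and is finitely generated under the hypothesis in (2).

Finally, let $X$ satisfy the hypotheses of Theorem \ref{main}, and put $d=\dim X$. Then $X$ is a homology $d$-manifold with locally constant orientation sheaf. Choose $W$ so that $\overline W$ is contractible in $F$ and this sheaf is constant on $W$. Poincar\'e duality \cite[V.9 and V.12]{bre} gives, for every $G$ and every open $U\subset W$, isomorphisms
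\begin{equation}\label{duality}
H^i_c(U;G)\cong H_{d-i}(U;G)
\end{equation}
that are natural with respect to inclusions. Hence $\dim_GX=d$ for all $G\neq0$, and this $W$ has the properties required at the start of the proof for all such $G$. Items (4) and (5) follow from (3) and \eqref{duality}. $\Box$

\section{Proof of Theorem \ref{classes}, Corollary \ref{criteria} and Theorem \ref{infinite}}

\textit{Proof of Theorem $\ref{classes}$.}
Let $L$ be an isotopy class. By Lemma \ref{sweep}, it contains a non-empty locally compact stable set $S$. By Lemma \ref{baire}, $L$ is covered by countably many sets $h_1(S\cap N)$. These sets are locally compact and contained in $L$, so $L$ is $\sigma$-compact.

Suppose that $L$ is not of the first category. Then $S$, and hence $L$, has an interior point. Local isotopies preserve $L$ and carry this point to every other point of $L$, so $L$ is open. Thus $L$ is an $ANR$ satisfying the hypotheses of Theorem \ref{main}. $\Box$

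\medskip
\textit{Proof of Corollary $\ref{criteria}$.}
We first show that it suffices to find one class $L$ which is not of the first category. Any class $L'$ contains a non-empty locally compact stable set $S$. By local homogeneity, some open embedding carries a relatively open part of $S$ onto a locally closed stable set meeting $L$. That set has an interior point by Lemma \ref{baire}. So $L'$ has an interior point, and is therefore open. Since $X$ is connected, it is a single class, and Theorem \ref{main} applies.

(1) If there are countably many classes, use Baire's theorem. A class of dimension $n$ is $\sigma$-compact, so it contains a compactum $A$ with $\dim_{\mathbb Z}A=\dim A=n$. Then $H^n_c(A\cap O;\mathbb Z)\neq0$ for some connected open set $O\subset X$. By Corollary \ref{vanish}(i), $O\subset A$, so this class is not of the first category.

(2) Paths in the group starting at the identity are isotopies of $X$, so there is only one class.

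(3) The homeomorphism group is completely metrizable and separable. Being locally connected, it is locally path-connected, and so it has countably many path components. Homeomorphisms in the same path component send a given point into the same class. Hence there are countably many classes.

(4) Homeomorphisms of $X$ permute the classes, and some class contains two distinct points $x,y$. If $X$ is $2$-homogeneous, every two points therefore lie in one class. If $X$ is strongly locally homogeneous, the homeomorphisms fixing $x$ carry $y$ to every point of a neighborhood of $y$. So the class of $x$ contains this neighborhood.

If $X$ is compact, duality modulo $2$ gives $H^n(X;\mathbb Z/2)\cong H_0(X;\mathbb Z/2)\neq0$. $\Box$

\medskip
\textit{Proof of Theorem $\ref{infinite}$.}
By extension of scalars we may assume that $k$ is a prime field. Take $R=k$, and let $\cH_i$ and $M_i$ be the parts of $\cH$ and $M$ of degree $i$. Suppose that (1) fails, and let $n$ be the least integer with $M_n\neq0$. If $n=0$, then $X$ is a point, so assume $n\geq1$.

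We use the sheaves of singular chains from \cite[V.1]{bre}. These form a complex $\cC_*$ of $c$-soft sheaves on $X$. The compactly supported sections of $\cC_*$ over an open set $U$ are the direct limit of the singular chain complex of $U$ under barycentric subdivision, and the homology sheaves of $\cC_*$ are the $\cH_i$. By the choice of $n$, the sheaf $\cZ$ of $n$-cycles has a $c$-soft resolution
\begin{equation}\label{resolution}
0\longrightarrow\cZ\longrightarrow\cC_n\longrightarrow\cdots\longrightarrow\cC_0\longrightarrow0.
\end{equation}

\smallskip
\textit{Claim. $\dim_kA\leq n$ for every compact set $A\subset\cE$.}
\smallskip

Write $A=\varprojlim A_r$ as in \eqref{limit}. The pullback of $\cC_i$ to $A_r$ is locally the restriction of $\cC_i$ to a compact subset of $X$. So it is soft, softness being a local property. A section of $\pi^*\cC_i$ over a closed set $B\subset A$ comes from a section over the image of $B$ in some $A_r$, and therefore extends over $A$. Thus $\pi^*\cC_i$ is soft on $A$. Pulling back \eqref{resolution}, we get $H^q_c(O;\pi^*\cZ)=0$ for all $q>n$ and all open $O\subset A$.

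The map $(\xi,v)\mapsto\xi(v)$ identifies $\pi^*\cH_n$ with the constant sheaf with stalk $M_n$. So a non-zero linear functional on $M_n$ gives an epimorphism from $\pi^*\cZ$ onto the constant sheaf $k$. This epimorphism splits near each point of $A$, because the section $1$ lifts locally. Hence every point of $A$ has a neighborhood whose cohomological dimension over $k$ is at most $n$. The claim follows.

\smallskip
By Proposition \ref{constant}, $\cH$ is locally constant. Its local trivializations are local sections of $\pi$, so small compact neighborhoods in $X$ embed in $\cE$. The claim now gives $\dim_kX\leq n$.

Suppose that a chain $c$ represents a non-zero element of $H_i(X,X\setminus x;k)$. Some singular cohomology class of the pair $(X,X\setminus x)$ takes a non-zero value on $c$. Its image in $H^i_c(U;k)$ is then non-zero for every open neighborhood $U$ of $x$ missing $|\partial c|$. Here we use that singular and \v Cech cohomology with compact supports agree for $ANR$'s. Consequently $M_i=0$ for $i>n$, and $H^n_c(U;k)\neq0$ for all small neighborhoods $U$ of $x$. In particular, $\dim_kX=n$.

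Take such a $U$ which is connected and over which $\cH$ is constant. By \eqref{resolution}, $H^n_c(U;\cZ)\cong H_0(U;k)\cong k$. Since $\dim_kX=n$, the groups $H^{n+1}_c(U;\mathcal F)$ vanish for all sheaves $\mathcal F$ of $k$-vector spaces \cite[II.16]{bre}. So the epimorphism $\cZ\to\cH_n$ induces an epimorphism
$$k\cong H^n_c(U;\cZ)\longrightarrow H^n_c(U;\cH_n)\cong H^n_c(U;k)\otimes_kM_n.$$
Both factors on the right are non-zero, and therefore $M_n\cong k$. $\Box$

\end{document}
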